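\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=0.2em}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ei}{\mathbb E_\infty}
\newcommand{\Pinf}{\mathbb P_\infty}
\newcommand{\w}{\mathbf w}
\newcommand{\one}{\mathbf 1}
\newcommand{\W}{\mathcal W}
\newcommand{\Lag}{\mathcal L}
\newcommand{\Ot}{\widetilde O}
\newcommand{\JP}{J_{\sf P}}
\newcommand{\JS}{J_{\sf S}}
\newcommand{\VP}{V_{\sf P}}
\newcommand{\VS}{V_{\sf S}}
\newcommand{\GP}{\Gamma_{\sf P}}
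\newcommand{\GS}{\Gamma_{\sf S}}
\newcommand{\Db}{\bar D_A}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\seeapp}[1]{\begin{proof}See Appendix~\ref{#1}.\end{proof}}

\title{\bfseries Pollak's Minimax Quickest Change Detection:\\ The Optimal Run Length up to a Vanishing Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Procedures of Shiryaev--Roberts (SR) type solve Pollak's minimax problem up to an $o(1)$ term in the delay. This determines the optimal average run length (ARL) to false alarm only up to a factor $1+o(1)$. We determine it up to an \emph{additive} $o(1)$, for every i.i.d.\ model with equivalent laws, finite information $I$, and a non-arithmetic log-likelihood ratio. The optimal ARL under Pollak's criterion falls short of the optimal ARL under Shiryaev's stationary criterion by $K+o(1)$, where $K>0$ depends only on the model. Equivalently, at ARL $\gamma$ the two optimal delays differ by $(K+o(1))/(I\gamma)$. The constant comes from a unique improper prior on the change time, independent of $\gamma$, under which all change times are at the same Kullback--Leibler distance from the mixture. This prior also identifies the optimal detector: with probability tending to one, uniformly in the change time, every exactly minimax rule stops at the same instant as the SR rule with these weights and a constant threshold. It follows that the excess delay of Pollak's randomized procedure is asymptotic to $\log\gamma/(I^2\gamma)$. Moreover, in every such model and for all large $\gamma$, no SR rule with a deterministic or random head start is minimax.
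\end{abstract}

\section{Introduction}

In quickest change detection (QCD), the law of a data stream changes at an unknown time, and a detector must raise an alarm soon afterwards while keeping its average run length (ARL) to false alarm above a level $\gamma$. Under Lorden's minimax criterion the CuSum procedure is exactly optimal \cite{lorden,moustakides}. Under Pollak's criterion \cite{pollak85}, the largest conditional delay over all change times, the leading candidates are built on the Shiryaev--Roberts (SR) statistic
\begin{align}\label{eq:sr}
R_n=(1+R_{n-1})\Lambda_n ,
\end{align}
where $\Lambda_n$ is the likelihood ratio of the $n$th observation. They stop when $R_n$ reaches a threshold $A$. The classical SR rule starts at $R_0=0$, the SR-$r$ rule starts at a deterministic point, and the Shiryaev--Roberts--Pollak (SRP) rule draws $R_0$ from the quasi-stationary distribution.

\medskip\noindent\textbf{Existing literature.}
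Pollak \cite{pollak85} proved that the risk of SRP exceeds the minimax value $\VP(\gamma)$ by $o(1)$ as $\gamma\to\infty$. A proof of exact optimality proposed in \cite{yakir} was found to be flawed in \cite{mei}. Polunchenko and Tartakovsky \cite{pt10} then gave an exponential model in which, for $\gamma$ below about $2.2$, SR-$r$ is minimax and SRP is not. Together with the computations in \cite{mpt} and the $o(1)$ theory in \cite{tpp}, this made SR-$r$ the main candidate for the general solution. For Brownian observations, Polunchenko \cite{pol18} improved on \cite{bfs} by bounding the excess risk of SRP by $O(\gamma^{-1/2})$. The standard lower bound in this literature is the optimal value $\VS(\gamma)$ of Shiryaev's stationary, or multi-cyclic, problem, which the SR rule solves exactly \cite{shiryaev,pt09}.

Recently, Tajer \cite{tajer} expressed $\VP(\gamma)$ through an infinite linear program and proved that a minimax rule exists. Truncations of that program are solved by weighted SR statistics with time-varying boundaries, whose weights are computed numerically for each $\gamma$. The same paper separates $\VP(\gamma)$ from the SR family in a Bernoulli model with $\gamma<4$, and reports numerical separations in other models.

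These results leave open \textbf{how far the minimax value lies from the classical upper and lower bounds, and which detector closes the gap}. The ARL grows exponentially in the delay, so an $o(1)$ error in the delay leaves an $o(\gamma)$ error in the ARL. That resolution cannot distinguish SRP, SR-$r$ and the minimax rule.

\medskip\noindent\textbf{Approach.}
We give the change time $n$ a weight $w_n$ and use the weighted Lagrangian of \cite{tajer}. After centering, its optimal value converges as $\gamma\to\infty$ to a negative multiple of a strongly concave entropy functional $H(\w)$. The maximizer $\w^\star$ of $H$ makes all change times equidistant from the mixture $\sum_nw^\star_n\Pp_n$. To pass from this limit back to Pollak's problem, the conditional delays must be controlled to within $o(1/\gamma)$ at all change times at once. We do this without assuming that the likelihood ratio has a density.

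\medskip\noindent\textbf{Contributions.}
Let $I$ be the Kullback--Leibler information of one post-change observation.

\emph{1. The minimax value.} Let $\GP(r)$ and $\GS(r)$ be the largest ARLs compatible with delay $r$ under Pollak's and Shiryaev's criteria. We prove that
\begin{align}\label{eq:headline}
\GP(r)=\GS(r)-K+o(1)\qquad\text{and}\qquad \VP(\gamma)=\VS(\gamma)+\frac{K+o(1)}{I\gamma},
\end{align}
where $K=H(\w^\star)-H(\one)>0$. Thus a quantity of order $e^{Ir}$ is determined to within a vanishing fraction of one observation.

\emph{2. The minimax rule.} The weights $\w^\star$ are unique and positive, do not depend on $\gamma$, and tend to one geometrically. A vanishing modification of the constant-threshold rule with these weights attains \eqref{eq:headline}. Conversely, every minimax rule coincides with that rule with probability tending to one, uniformly in the change time.

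\emph{3. The exact rate in Pollak's theorem.} The excess risk of SRP is asymptotic to $\log\gamma/(I^2\gamma)$.

\emph{4. Suboptimality of the whole SR family.} In every model considered and for all large $\gamma$, every SR rule, with any initial distribution, has excess risk at least a constant times $1/\gamma$. The head start suggested in \cite{tpp} is not even optimal up to $o(1)$.

These statements concern large $\gamma$. We do not obtain a closed form at fixed $\gamma$, and we do not treat arithmetic models.

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:prior} constructs $\w^\star$. Sections~\ref{sec:delay} and~\ref{sec:dual} estimate the delays and the Lagrangian. Section~\ref{sec:main} contains the main theorems, Section~\ref{sec:classical} treats the classical procedures, and Section~\ref{sec:concl} concludes.

\section{Model and Notations}\label{sec:model}

Under $\Pp_\nu$, $0\le\nu\le\infty$, the observations are independent, $X_1,\dots,X_\nu$ have law $P_\infty$, and the later ones have law $P_0$. Put $\Lambda_n=(\mathrm dP_0/\mathrm dP_\infty)(X_n)$ and $L_{k,n}=\prod_{j=k+1}^n\Lambda_j$, and let $\Lambda$ be a generic $\Lambda_n$. The following assumption holds throughout.

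\begin{assumption}
The laws $P_0$ and $P_\infty$ are equivalent, $I:=\E_0[\log\Lambda]\in(0,\infty)$, and $\log\Lambda$ is not concentrated on $d\mathbb Z$ for any $d>0$.
\end{assumption}

A \emph{rule} is a stopping time $T\ge1$ of the filtration $\{\mathcal F_n\}$ generated by the observations and by independent randomization. As in \cite{tajer}, write
\[
q_\nu(T)=\Pinf(T>\nu),\qquad A_\nu(T)=\E_\nu[(T-\nu)^+],\qquad D_\nu(T)=A_\nu(T)/q_\nu(T).
\]

\begin{definition}[Risks, values and frontiers]
The Pollak risk is $\JP(T)=\sup_\nu D_\nu(T)$, with $\JP(T)=\infty$ if some $q_\nu(T)$ vanishes. For rules with finite ARL, the stationary risk is $\JS(T)=\sum_\nu A_\nu(T)/\Ei[T]$. We set
\[
\VP(\gamma)=\inf\{\JP(T):\Ei[T]\ge\gamma\},\qquad \GP(r)=\sup\{\Ei[T]:\JP(T)\le r\},
\]
and define $\VS$ and $\GS$ from $\JS$ in the same way.
\end{definition}

For nonnegative weights $\w=(w_0,w_1,\dots)$, the \emph{weighted SR rule} is
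\begin{align}\label{eq:rule}
M_0=w_0,\qquad R_n=\Lambda_nM_{n-1},\qquad M_n=w_n+R_n,\qquad T_A^{\w}=\inf\{n\ge1:R_n\ge A\}.
\end{align}
For $\w=(m,1,1,\dots)$ we write $M_n^m$ and $T_A^m$; this is the SR rule with head start $m-1$. The classical SR rule is $T_A=T_A^1$, and $\gamma_A=\Ei[T_A]$. A change of measure and Doob's inequality give, respectively,
\begin{align}\label{eq:basic}
\sum_\nu w_\nu A_\nu(T)=\Ei\sum_{n<T}M_n,\qquad \Pinf(T_A^{\w}\le n)\le\frac1A\sum_{k<n}w_k .
\end{align}

Let $\beta=\Ei[\Lambda^{1/2}]=\E_0[\Lambda^{-1/2}]<1$. Let $R_\infty$ and $V_\infty$ be independent, with the laws of $\sum_{j\ge1}L_{0,j}$ under $\Pinf$ and of $\sum_{j\ge1}L_{0,j}^{-1}$ under $\Pp_0$. Both have a finite moment of order $1/2$. The law $\pi$ of $1+R_\infty$ is stationary for the chain $M_n=1+\Lambda_nM_{n-1}$ under $\Pinf$. Following \cite{tpp}, put $C_\infty=\E\log(1+R_\infty+V_\infty)$.

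Constants $C$ may change from line to line and never depend on $A$. The symbol $\Ot$ hides powers of $\log A$. We use Harris's inequality \cite{harris}: two nonincreasing functions of independent real variables are nonnegatively correlated.

\section{The Equidistant Prior}\label{sec:prior}

Let $\W$ be the set of positive sequences with $\sum_n|w_n-1|<\infty$, and let $\W_0$ consist of those with $w_n=1$ for all large $n$. For finite $n$, the law $\Pp_n$ of the entire data sequence has density $p_n=1/L_{0,n}$ with respect to $\Pp_0$. Put $\bar p_{\w}=\sum_kw_kp_k$ and
\begin{align}\label{eq:a}
W_n(\w)=\frac{\bar p_{\w}}{p_n}=M_n+\sum_{k>n}\frac{w_k}{L_{n,k}},\qquad a_n(\w)=C_\infty-\E_n\log W_n(\w).
\end{align}
Thus $a_n(\w)-C_\infty$ is the Kullback--Leibler divergence of $\Pp_n$ from the infinite measure $\sum_kw_k\Pp_k$.

\begin{definition}[Equidistant prior]
A sequence $\w\in\W$ is equidistant if $a_n(\w)=0$ for all $n\ge0$.
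\end{definition}

These equations have the form of the optimality conditions for channel capacity \cite[Section 4.5]{gallager}, with the change time as input and the data as output. Mixing weights chosen to equalize an information measure also appear in nearly minimax open-ended tests \cite{ft}. We solve the equations by maximizing
\[
H(\w)=\sum_{n\ge0}\bigl\{w_na_n(\w)+w_n-1\bigr\}.
\]

\begin{lemma}[Concave potential]\label{lem:potential}
We have $0<a_n(\one)\le C\beta^n$. For $\w,\w'\in\W$ bounded below by a fixed positive constant,
\begin{align}\label{eq:lip}
|a_n(\w)-a_n(\w')|\le C\sum_k\beta^{|n-k|}|w_k-w_k'| .
\end{align}
The function $H$ is $\ell^1$-continuous on $\W$, and $\partial H/\partial w_n=a_n$. For every $B$ there is $\alpha>0$ such that, for $\w,\w'\in\W$ bounded by $B$,
\begin{align}\label{eq:concave}
H(\w')\le H(\w)+\langle a(\w),\w'-\w\rangle-\alpha\|\w'-\w\|_2^2 .
\end{align}
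\end{lemma}
\seeapp{app:potential}

\begin{theorem}[Existence and uniqueness]\label{thm:prior}
There is exactly one equidistant prior $\w^\star$. It is the unique maximizer of $H$ on $\W$, and $w_n^\star\to1$ geometrically fast. The maximizers of $H$ over the first $N$ weights, with the others fixed at one, converge to $\w^\star$ in $\ell^2$ geometrically fast in $N$.
\end{theorem}
\seeapp{app:prior}

Since $a_n(\one)>0$, we have $\w^\star\ne\one$. We define
\[
H^\star=H(\w^\star)=\sum_{n\ge0}(w_n^\star-1),\qquad K=H^\star-H(\one)>0 .
\]
A head start changes only $w_0$. The next result shows that this is never enough.

\begin{proposition}[No head start is equidistant]\label{prop:head}
Let $Y=1+V_\infty$ and $u(x)=\E[Y\log(1+x/Y)]$. For $h\ge0$ and $\w=(1+h,1,1,\dots)$,
\[
\sum_na_n(\w)=\E[u(R_\infty)]-u(h),
\]
and this sum is strictly positive if $a_0(\w)=0$. In particular, $\w\ne\w^\star$.
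\end{proposition}
\seeapp{app:head}

Taking $h=0$ evaluates $H(\one)$ and gives
\begin{align}\label{eq:K}
K=\sum_{n\ge0}(w_n^\star-1)-\E\Bigl[(1+V_\infty)\log\Bigl(1+\frac{R_\infty}{1+V_\infty}\Bigr)\Bigr].
\end{align}

\section{Conditional Delays of Weighted SR Rules}\label{sec:delay}

We first ignore false alarms. Define
\[
d_\nu(\w)=\E_\nu\bigl[\inf\{n>\nu:R_n\ge A\}-\nu\bigr],\qquad g_A(m)=\E_0[T_A^m],\qquad d_\infty=\int g_A\dd\pi .
\]
The delay $d_\nu(\w)$ is nonincreasing in each weight. Let $S_n=\log L_{0,n}$ and $t(x)=\E_0[\inf\{n\ge0:S_n\ge x\}]$. The function $t$ is nondecreasing and vanishes on $(-\infty,0]$. Wald's identity and Blackwell's theorem for the ladder heights give the standard facts \cite[Chapter 3]{gut}
\begin{align}\label{eq:t}
|t(x+y)-t(x)|\le C(1+|y|),\qquad \lim_{x\to\infty}\frac{t(x)}x=\frac1I,\qquad \lim_{x\to\infty}\{t(x+y)-t(x)\}=\frac yI .
\end{align}

\subsection{Fixed Change Times}

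Expansions of the following type belong to nonlinear renewal theory \cite{woodroofe,tpp}. We give a direct proof that needs only a first moment.

\begin{lemma}[Renewal expansions]\label{lem:renewal}
For $0<m\le m'$,
\begin{align}\label{eq:g}
1\le g_A(m)\le1+t(\log(A/m)),\qquad 0\le g_A(m)-g_A(m')\le C(1+\log(m'/m)).
\end{align}
Moreover, as $A\to\infty$:
\begin{enumerate}
\item $d_\infty=t(\log A)-C_\infty/I+o(1)$, and $d_\nu(\w)-d_\infty\to a_\nu(\w)/I$ for each $\w\in\W$ and each $\nu$;
\item $\int_0^1g_A(m)\dd m-d_\infty\to1/I$;
\item $g_A(m)-t(\log(A/m))\to0$ if $m\to\infty$ and $A/m\to\infty$.
\end{enumerate}
\end{lemma}
\seeapp{app:renewal}

\subsection{Forgetting the Initial State}

To sum these expansions over $\nu$, we need a bound that is uniform in $A$. The function $g_A$ may have jumps, so contraction of the recursion does not suffice. The next lemma is in the spirit of the splitting argument for monotone chains \cite{df}.

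\begin{lemma}[Uniform forgetting]\label{lem:forget}
The law $\pi$ has no atoms. There is $\lambda<1$ such that, for every bounded monotone $f$ on $[1,\infty)$ and every $m\ge1$,
\[
\Bigl|\Ei f(M_n^m)-\int f\dd\pi\Bigr|\le C\lambda^n\sqrt m\int_{[1,\infty)}x^{-1/4}\,|\mathrm df|(x).
\]
\end{lemma}
\seeapp{app:forget}

For $f=g_A$ the last integral is bounded uniformly in $A$, by \eqref{eq:g} on dyadic intervals. Hence, if $\w\in\W_0$ and $w_n=1$ for $n\ge N$, then
\begin{align}\label{eq:decay}
|\Ei g_A(M_n^m)-d_\infty|\le C\lambda^n\sqrt m,\qquad |d_\nu(\w)-d_\infty|\le C\lambda^{\nu-N}\quad(\nu\ge N).
\end{align}

\subsection{The Delay Plateau}

We now restore the conditioning on survival. Let $\ell=\lceil\log^2A\rceil$. After a few blocks of length $\ell$, the conditional delay is constant to within much less than $1/A$, and the constant does not depend on the early weights.

\begin{lemma}[Delay plateau]\label{lem:plateau}
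There are numbers $\Db=d_\infty+\Ot(A^{-3/4})$ such that $\Delta_\nu(T):=A_\nu(T)-\Db\,q_\nu(T)$ has the following properties for large $A$.
\begin{enumerate}
\item Uniformly over $T=T_A^m$ with $1\le m\le2A$,
\[
\Delta_\nu=\Ot(A^{-3/2})\,q_{\nu-4\ell}\quad(\nu\ge4\ell),\qquad \Delta_\nu=\Ot(A^{-3/2})\,q_\nu\quad(\nu\ge5\ell).
\]
\item Uniformly over $T=T_A^{\w}$ with weights between two fixed positive constants, all $q_\nu$ are positive and
\[
\Delta_\nu=d_\nu(\w)-d_\infty+\Ot(A^{-3/4})\quad(\nu\le9\ell).
\]
If also $w_N\ge1$ and $w_n=1$ for $n>N$, then $\Delta_\nu=\Ot(A^{-3/2})\,q_\nu$ for $\nu\ge N+4\ell$, uniformly in $N$.
\item For every large $r$ there is a threshold $A$, tending to infinity with $r$, such that
\begin{align}\label{eq:matched}
A^{-5/4}\le r-\Db\le2A^{-5/4}.
\end{align}
\end{enumerate}
\end{lemma}
\seeapp{app:plateau}

We call $r$ and $A$ \emph{matched} when \eqref{eq:matched} holds.

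\section{The Dual Bound}\label{sec:dual}

\subsection{Constant Weights}

The optimality of SR in the next lemma is known \cite{pt09,pt10}. We include a proof because we need the value function and its consequences.

\begin{lemma}[The stationary problem]\label{lem:stationary}
For each $A>0$ there is $c_A$ such that
\[
U(m)=\sup_{T:\,\Ei[T]<\infty}\Ei\sum_{n<T}(c_A-M_n^m)
\]
is attained by $T_A^m$ for every $m\ge0$ and satisfies
\begin{align}\label{eq:bellman}
U(m)=c_A-m+\Ei U^+(1+\Lambda m),\qquad U(m)=\int_m^{A+1}g_A(x)\dd x .
\end{align}
As $A\to\infty$, we have $\kappa:=c_A-\Db\to1/I$, $U(1)\le CA$ and $A/C\le\gamma_A\le CA$. For $1\le m\le2A$, with $\Psi(m)=\int_1^m\{g_A(x)-g_A(m)\}\dd x$,
\begin{align}\label{eq:arl}
\kappa\,\Ei[T_A^m]=U(1)-\Psi(m)+\sum_\nu\Delta_\nu(T_A^m),\qquad \Psi(m)+\sum_\nu|\Delta_\nu(T_A^m)|\le Cm .
\end{align}
In particular, $\gamma_A-Cm\le\Ei[T_A^m]\le\gamma_A$.
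\end{lemma}
\seeapp{app:stationary}

\subsection{General Weights}

For a rule with finite ARL, define
\[
\Lag_{\w}(T)=\kappa\,\Ei[T]-\sum_\nu w_\nu\Delta_\nu(T)=\Ei\sum_{n<T}(\kappa+\Db w_n-M_n).
\]
This is the Lagrangian of \cite{tajer} at risk level $\Db$, rescaled and without truncation. Suppose that $w_n=1$ for $n\ge N$, where $N\ge1$, and put $M^*=\max_{n\le N}M_n$. We measure the departure of $T$ from $T_A^{\w}$ by the nonnegative quantity
\[
\Reg(T)=\Ei\Bigl[\sum_{N\le n<T}U^-(M_n)+U^+(M_T);\,T\ge N\Bigr]+\frac A2\,\Pinf\bigl(T<N,\ M^*\le\sqrt A\bigr).
\]

\begin{proposition}[Limit of the dual problem]\label{prop:dual}
Fix $\w\in\W_0$. As $A\to\infty$:
\begin{enumerate}
\item $\sum_\nu|I\Delta_\nu(T_A^{\w})-a_\nu(\w)|\to0$;
\item uniformly over all rules with finite ARL, $\;\Lag_{\w}(T)+\Reg(T)\le\kappa\gamma_A-H(\w)/I+o(1)$;
\item $\Ei[T_A^{\w}]=\gamma_A-\sum_n(w_n-1)+o(1)$.
\end{enumerate}
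\end{proposition}
\seeapp{app:dual}

\section{The Minimax Value and the Minimax Rule}\label{sec:main}

\subsection{The Value}

\begin{theorem}[Pollak's frontier up to a vanishing term]\label{thm:value}
With $K>0$ given by \eqref{eq:K}, as $r\to\infty$ and $\gamma\to\infty$,
\[
\GP(r)=\GS(r)-K+o(1),\qquad \VP(\gamma)=\VS(\gamma)+\frac{K+o(1)}{I\gamma}.
\]
Furthermore, if $A\to\infty$ and $r-\Db\to0$, then with $x=I\gamma_A(r-\Db)$,
\begin{align}\label{eq:local}
\GP(r)=\gamma_A-H^\star+x+o(1+|x|).
\end{align}
\end{theorem}
\seeapp{app:value}

\subsection{A Rule that Attains the Value}

An equidistant prior equalizes the delays only in the limit. A small excess at a single change time would still determine the Pollak risk, so we remove such excesses by rare random increases of one weight.

Let $\w^{[N]}=(w_0^\star,\dots,w_{N-1}^\star,1,1,\dots)$, $B_1=e^{C_\infty+3I}$, and
\[
\varepsilon_j=|d_j(\w^{[N]})-d_\infty|+A^{-2/3},\qquad 0\le j\le5\ell .
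\]
Before sampling, select at most one index, choosing $j$ with probability $\varepsilon_j$, and add $B_1$ to the selected weight of $\w^{[N]}$. Then run \eqref{eq:rule}. Call this rule $T_{A,N}$.

\begin{theorem}[Achievability]\label{thm:achieve}
Let $r$ and $A$ be matched, and let $N\to\infty$ sufficiently slowly as $r\to\infty$. Then $\sum_j\varepsilon_j\to0$ and, for large $r$,
\[
\JP(T_{A,N})\le r,\qquad \Ei[T_{A,N}]=\GP(r)-o(1).
\]
\end{theorem}
\seeapp{app:value}

\subsection{Structure of Exactly Minimax Rules}

The next theorem applies in particular to the exact minimizers, which exist by \cite{tajer}. No structure is assumed for them.

\begin{theorem}[Identification of the minimax rule]\label{thm:rigid}
Let $T^\circ_\gamma$ be any rules with $\Ei[T^\circ_\gamma]\ge\gamma$ and $\JP(T^\circ_\gamma)\le\VP(\gamma)+o(1/\gamma)$. Let $A=A(\gamma)$ be any thresholds with $\gamma_A/\gamma\to1$. Then
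\[
\sup_{0\le\nu\le\infty}\Pp_\nu\bigl(T^\circ_\gamma\ne T_A^{\w^\star}\bigr)\longrightarrow0\qquad\text{as }\gamma\to\infty .
\]
\end{theorem}
\seeapp{app:rigid}

Thus one weight sequence, computed once for the model, describes the minimax rule at all large false-alarm levels. Only a constant threshold depends on $\gamma$.

\section{Comparison with the Classical Procedures}\label{sec:classical}

Let $\mathcal G$ be the class of rules that run \eqref{eq:sr} with a constant threshold $A$, from an initial state $R_0\in[0,A)$ that is independent of the data and has an arbitrary law. An SRP rule is a member of $\mathcal G$ for which the $\Pinf$-law of $R_n$ given $T>n$ does not depend on $n$. Such rules exist, for example, when $\Lambda$ has a continuous law \cite{pollak85,pt10}.

\begin{theorem}[Exact excess risk of SRP]\label{thm:srp}
For SRP rules $T$ with $\gamma=\Ei[T]\to\infty$,
\[
\JP(T)-\VP(\gamma)=(1+o(1))\,\frac{\log\gamma}{I^2\gamma}.
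\]
\end{theorem}
\seeapp{app:srp}

In terms of the frontier, SRP loses about $\log\gamma/I$ observations of ARL, which is one detection delay.

\begin{theorem}[No SR rule is minimax]\label{thm:gsr}
There are $c>0$ and $\gamma_0$, depending on the model, such that for all $\gamma\ge\gamma_0$,
\[
\inf\{\JP(T):T\in\mathcal G,\ \Ei[T]\ge\gamma\}\ \ge\ \VP(\gamma)+\frac c\gamma .
\]
\end{theorem}
\seeapp{app:gsr}

The exact optimality of SR-$r$ found in \cite{pt10} is therefore confined to a bounded range of $\gamma$, and the same holds in every other model covered here.

The $o(1)$ optimality of SR-$r$ in \cite{tpp} is proved under the hypothesis that the worst change time is at infinity. That paper suggests choosing the head start so that the limiting delays at $\nu=0$ and $\nu=\infty$ agree. For this choice, $o(1)$ optimality fails.

\begin{corollary}\label{cor:tpp}
Let $h$ solve $\E\log(1+h+V_\infty)=C_\infty$, and let $T=T_A^{1+h}$. Then
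\[
\liminf_{A\to\infty}\{\JP(T)-\VP(\Ei[T])\}>0 .
\]
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:head}, $a_n>0$ for some $n$. Proposition~\ref{prop:dual} gives $\JP(T)\ge\Db+a_n/I-o(1)$ and $\Ei[T]=\gamma_A+O(1)$. By \eqref{eq:local}, $\VP(\Ei[T])=\Db+O(1/A)$.
\end{proof}

\begin{remark}
For Brownian motion with post-change drift $\sqrt2$, the corresponding head start $h\approx2.2998$ solves $F(h)=1$, where $F(x)=e^{1/x}\int_{1/x}^\infty e^{-z}z^{-1}\dd z$. It was conjectured in \cite[Section 4]{bm} to be optimal up to $o(1)$. The same obstruction is present there. By the formulas in \cite{bm,pol18}, the conditional delay at time $s$ is $F(A)-\Ei[F(R_s)\mid T>s]$, and the minimax value over randomized rules is $F(A)-1+o(1)$. The $\Pinf$-drift of $F(R_s)$ is $F'+x^2F''=2F(x)/x-1$, which is negative at $x=h$. Hence $\Ei[F(R_s)]<1$ for a small fixed $s>0$, and the excess risk does not vanish as $A\to\infty$.
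\end{remark}

\section{Conclusions}\label{sec:concl}

Guarding against the worst change time, instead of a change in the stationary regime, costs a fixed number $K$ of observations in the ARL. This cost and the minimax detector are both determined by the equidistant prior. A head start adjusts only one of its weights and cannot reproduce it, while Pollak's randomization equalizes the delays at a logarithmic cost. Rates for the $o(1)$ terms, the arithmetic case, and the exact excess risk of the best SR-$r$ rule are not determined here.

\appendix

\section{Proof of Lemma~\ref{lem:potential}}\label{app:potential}

\subsection{Derivatives}
We have $\E_n(p_k/p_n)^{1/2}=\E_0(p_kp_n)^{1/2}=\beta^{|n-k|}$. Since $W_n\ge w_n$ and $\log(1+x)\le\sqrt x$, the variable $\log W_n$ is $\Pp_n$-integrable. Under $\Pp_n$, $W_n(\one)$ has the law of $1+R_\infty+V_\infty$ with the series $R_\infty$ cut after $n$ terms. Hence $0<a_n(\one)\le\sum_{j>n}\beta^j$. Next, because $\bar p_{\w}\ge(w_kp_kw_np_n)^{1/2}$,
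\begin{align}\label{eq:jac}
0\le-\frac{\partial a_n}{\partial w_k}=\E_0\Bigl[\frac{p_kp_n}{\bar p_{\w}}\Bigr]\le\frac{\beta^{|n-k|}}{\sqrt{w_kw_n}} .
\end{align}
Integrating along a segment gives \eqref{eq:lip}. The series defining $H$ therefore converges absolutely, is $\ell^1$-continuous, and can be differentiated termwise:
\[
\frac{\partial H}{\partial w_k}=a_k+1-\sum_nw_n\E_0\Bigl[\frac{p_kp_n}{\bar p_{\w}}\Bigr]=a_k .
\]

\subsection{Strong concavity}
Let $v$ be finitely supported and put $\bar p_v=\sum_kv_kp_k$. The second derivative of $H$ in the direction $v$ is $-\E_0[\bar p_v^2/\bar p_{\w}]\le-B^{-1}\E_0[\bar p_v^2/\bar p_{\one}]$. By $\ell^1$-continuity, it suffices to prove that $\E_0[\bar p_v^2/\bar p_{\one}]\ge\|v\|_2^2/C$.

Choose $b$ so that $\{1/b\le\Lambda<1\}$ and $\{1<\Lambda\le b\}$ both have positive probability. The ratio $P_0/P_\infty$ differs on these two sets. Hence there are linear combinations $\psi_1,\psi_2$ of their indicators with $\Ei\psi_1=\E_0\psi_2=1$ and $\E_0\psi_1=\Ei\psi_2=0$. Let $\chi_k$ be $1/W_k(\one)$ with $\Lambda_k$ and $\Lambda_{k+1}$ replaced by one, and put
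\[
\phi_k=\psi_1(X_k)\,\psi_2(X_{k+1})\,\chi_k ,
\]
omitting the first factor if $k=0$. By independence, $\E_n\phi_k=0$ for $n\ne k$, and
\[
\E_k\phi_k=\E_k\chi_k\ge c_1:=\E[(3+R_\infty+V_\infty)^{-1}]>0 .
\]
On the support of $\phi_k$ the replaced factors lie in $[1/b,b]$, so $|\phi_k|\le Cp_k/\bar p_{\one}$. Jensen's inequality gives $(\sum_kv_k\phi_k)^2\bar p_{\one}\le C^2\sum_kv_k^2p_k$. By Cauchy--Schwarz,
\[
c_1\|v\|_2^2\le\E_0\Bigl[\bar p_v\sum_kv_k\phi_k\Bigr]\le C\|v\|_2\,\bigl(\E_0[\bar p_v^2/\bar p_{\one}]\bigr)^{1/2}.
\]
This proves \eqref{eq:concave}.

\section{Proof of Theorem~\ref{thm:prior}}\label{app:prior}

\subsection{Finite-dimensional maximizers}
Put $B=e^{C_\infty}>1$. Let $\mathcal C_N$ be the set of sequences with $0\le w_n\le B$ for $n<N$ and $w_n=1$ for $n\ge N$. On $\mathcal C_N$ we have $p_{N\vee n}/p_n\le W_n\le BW_n(\one)$, and both bounds have $\Pp_n$-integrable logarithms. So each $a_n$ is continuous on $\mathcal C_N$. Integrate \eqref{eq:jac} along $\one+s(\w-\one)$, $0\le s<1$, whose coordinates are at least $1-s$. This gives
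\begin{align}\label{eq:outside}
|a_n(\w)|\le C\beta^n+2\sum_{k<N}\beta^{n-k}|w_k-1|,\qquad \w\in\mathcal C_N,\ n\ge N.
\end{align}
Consequently, $H$, its gradient and \eqref{eq:concave} extend by continuity to $\mathcal C_N$, with the same $\alpha$ for all $N$.

Let $\w^N$ maximize $H$ on $\mathcal C_N$. If $w_n\ge B$, then $a_n(\w)<0$, so the upper constraints are inactive. The first-order conditions read
\begin{align}\label{eq:kkt}
a_n(\w^N)\le0,\qquad w_n^Na_n(\w^N)=0\qquad(n<N).
\end{align}

\subsection{Geometric convergence}
Let $e_N=\sup_{N'}H(\w^{N'})-H(\w^N)$. Apply \eqref{eq:concave} at $\w=\w^N$ and use \eqref{eq:kkt}. Taking $\w'=\w^{N'}$ with $N'\ge N$, and then $\w'=\w^k$ with $k\le N$, we obtain
\begin{align}\label{eq:two}
e_N\le\frac1{4\alpha}\sum_{n\ge N}a_n(\w^N)^2<\infty,\qquad \alpha\|\w^N-\w^k\|_2^2\le e_k-e_N .
\end{align}
Since $w_k^k=1$, the second inequality gives $\alpha(w_k^N-1)^2\le e_k-e_N$. Inserting \eqref{eq:outside} into the first and using Cauchy--Schwarz, we find a constant $C_1$ with
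\[
e_N\le C_1\beta^N+C_1\sum_{j=1}^N\beta^j(e_{N-j}-e_N).
\]
Choose $\theta\in(\beta,1)$ with $C_1\sum_{j\ge1}\beta^j(\theta^{-j}-1)\le1/2$, and put $s_N=C_1\sum_{j=1}^N\beta^j$. If $e_k\le2C_1\theta^k$ for all $k<N$, then
\[
(1+s_N)e_N\le C_1\theta^N+2C_1\theta^N(s_N+1/2)=2C_1\theta^N(1+s_N).
\]
By induction, $e_N\le2C_1\theta^N$ for all $N$. By \eqref{eq:two}, $\w^N$ converges to a sequence $\w^\star$ with
\[
|w_N^\star-1|\le\|\w^\star-\w^N\|_2\le C\theta^{N/2}.
\]
For fixed $n$, choose $k>n$ with $w_k^\star>1/2$. Then $W_n(\w^N)\ge p_k/(2p_n)$ for large $N$, and dominated convergence gives $a_n(\w^N)\to a_n(\w^\star)$. Thus $\w^\star$ satisfies \eqref{eq:kkt} for every $n$.

\subsection{Positivity}
Write $a_n=a_n(\w^\star)$. Every run of zeros in $\w^\star$ is finite. Suppose first that $w_0^\star=\dots=w_{j-1}^\star=0<w_j^\star$ with $j\ge1$. Then $W_j$ does not involve $X_1,\dots,X_j$, and $W_{j-1}=W_j/\Lambda_j$. Hence $a_{j-1}=a_j+I=I>0$, which contradicts \eqref{eq:kkt}. So $w_0^\star>0$.

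Now suppose that $w_n^\star=0$ for some $n\ge1$. Then $W_{n+1}=\xi\Lambda_n\Lambda_{n+1}+\xi'$, where $\xi,\xi'>0$. The pair $(\xi,\xi')$ is independent of $(X_n,X_{n+1})$ and has the same law under $\Pp_{n-1}$, $\Pp_n$ and $\Pp_{n+1}$. Let $f_{ij}$ be the mean of $\log W_{n+1}$ when $X_n\sim P_i$ and $X_{n+1}\sim P_j$, so that $f_{0\infty}=f_{\infty0}$. Since $W_n=W_{n+1}/\Lambda_{n+1}$ and $W_{n-1}=W_n/\Lambda_n$,
\[
2a_n-a_{n-1}-a_{n+1}=f_{00}+f_{\infty\infty}-f_{\infty0}-f_{0\infty}>0 .
\]
The inequality holds because $(x,y)\mapsto\log(\xi xy+\xi')$ has a positive mixed derivative, and $\Lambda$ is strictly stochastically larger under $P_0$ than under $P_\infty$. Thus $a_n$ is strictly concave along a maximal run of zeros. It vanishes at the two neighbors of the run, so it is positive inside the run. This again contradicts \eqref{eq:kkt}.

Hence $\w^\star\in\W$ and $a(\w^\star)=0$. By \eqref{eq:concave}, any equidistant prior is the unique maximizer of $H$ on $\W$, which proves uniqueness.

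\section{Proof of Proposition~\ref{prop:head}}\label{app:head}

Put $v(x)=\E\log(1+x/Y)$ and $Pf(x)=\Ei f((1+x)\Lambda)$. Then $a_n(\w)=\E v(R_\infty)-P^nv(h)$. If $\Lambda$ has its post-change law and is independent of $Y$, then $Y/\Lambda$ has the law of $V_\infty=Y-1$. Since $u'(x)=\E[Y/(x+Y)]$, a change of measure gives
\[
(Pu)'(x)=\E_0\Bigl[\frac{Y/\Lambda}{1+x+Y/\Lambda}\Bigr]=\E\Bigl[\frac{Y-1}{x+Y}\Bigr]=u'(x)-v'(x).
\]
The function $u$ is concave, with $0\le u(x)\le C\sqrt x$, so $|u(x)-u(y)|\le C|x-y|^{1/2}$. Stationarity of $R_\infty$ fixes the constant of integration:
\[
u-Pu=v-\E v(R_\infty).
\]
Therefore $a_n(\w)=P^{n+1}u(h)-P^nu(h)$. Coupling with a stationary start gives $|P^nu(h)-\E u(R_\infty)|\le C\beta^n$, and the sum formula follows.

Next, $u'=1-xv'$, so
\[
\Bigl(\frac{u'}{v'}\Bigr)'(x)=\frac{\E[(x+Y)^{-2}]}{(\E[(x+Y)^{-1}])^2}-1>0 .
\]
The inequality is strict because $\Lambda$, and hence $Y$, is not constant. Thus $u$ is a strictly convex function of $v$. If $a_0(\w)=0$, then $v(h)=\E v(R_\infty)$. As $R_\infty$ is not constant, Jensen's inequality gives $u(h)<\E u(R_\infty)$.

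\section{Proof of Lemma~\ref{lem:renewal}}\label{app:renewal}

The first bound in \eqref{eq:g} follows from $R_n\ge mL_{0,n}$. At time $T_A^{m'}$, the statistic started from $m$ is at least $Am/m'$, and afterwards it grows at least by the likelihood ratio. Hence $g_A(m)-g_A(m')\le t(\log(m'/m))$, which gives the second bound.

\subsection{A general expansion}
Work under $\Pp_0$. Let $\xi>0$ be independent of the data with $\E|\log\xi|<\infty$, and let $v_k\ge0$ be bounded. Put $Z_n=\xi+\sum_{1\le k<n}v_ke^{-S_k}$, let $Z$ be the increasing limit of $Z_n$, and let $T=\inf\{n\ge1:S_n+\log Z_n\ge x\}$. We claim that
\begin{align}\label{eq:nonlinear}
\E_0[T]-t(x)\longrightarrow-\E_0[\log Z]/I\qquad(x\to\infty).
\end{align}
Fix $k\ge1$. For $\delta\ge0$, let $\sigma_\delta=\inf\{n\ge k:S_n+\log Z_k\ge x-\delta\}$. By \eqref{eq:t} and dominated convergence,
\[
\E_0[\sigma_\delta]-t(x)=k+\E_0[t(x-\delta-S_k-\log Z_k)-t(x)]\longrightarrow-(\delta+\E_0\log Z_k)/I .
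\]
We have $T\le\sigma_0$. In the other direction, the strong Markov property gives
\[
\E_0[\sigma_\delta]\le\E_0[T\vee k]+\E_0\,t(x-\delta-S_{T\vee k}-\log Z_k).
\]
On $\{T\ge k\}$, the argument of $t$ is at most $\log(Z/Z_k)-\delta$. On $\{T<k\}$, whose probability tends to zero, it is at most $\sum_{j\le k}|\log\Lambda_j|$. Hence
\[
\E_0[\sigma_\delta]-\E_0\,t(\log(Z/Z_k)-\delta)-o(1)\le\E_0[T]\le\E_0[\sigma_0].
\]
For $\delta>0$, the subtracted expectation tends to zero as $k\to\infty$. Letting $x\to\infty$, then $k\to\infty$, then $\delta\to0$ proves \eqref{eq:nonlinear}.

Part (i) follows by taking $\xi\sim\pi$ with $v_k=1$, and then $\xi$ distributed as $M_\nu$ under $\Pinf$ with $v_k=w_{\nu+k}$. For (iii), the same comparison with $x=\log(A/m)>0$ gives
\[
t(x-\delta)-\E\,t(\log(1+V_\infty/m)-\delta)\le g_A(m)\le t(x),
\]
and \eqref{eq:t} applies.

\subsection{Proof of (ii)}
Apply \eqref{eq:nonlinear} with $\xi$ uniform on $(0,1)$. It remains to show that
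\begin{align}\label{eq:transport}
\int_0^1\E\log\frac{s+V_\infty}{1+R_\infty+V_\infty}\dd s=-1 .
\end{align}
We use a mass-transport argument, as in \cite{blps}. Index the observations and the change times by $\mathbb Z$. Put $p_k=\mathrm d\Pp_k/\mathrm d\Pp_0$, $\bar p=\sum_{k\in\mathbb Z}p_k<\infty$, and
\[
\zeta_k=\int_0^1\log\frac{sp_k+\sum_{j>k}p_j}{\bar p}\dd s\le0 .
\]
The left side of \eqref{eq:transport} is $\E_0\zeta_0$. Pathwise, $\sum_k(p_k/\bar p)\zeta_k=\int_0^1\log s\dd s=-1$. A change of measure followed by a shift gives
\[
\E_0[(p_k/\bar p)\zeta_k]=\E_k[(p_0/\bar p)\zeta_k]=\E_0[(p_{-k}/\bar p)\zeta_0].
\]
Summing over $k$ yields $\E_0\zeta_0=-1$.

\section{Proof of Lemma~\ref{lem:forget}}\label{app:forget}

Work under $\Pinf$. We first prove that, for $x\ge1$ and $m\ge0$,
\begin{align}\label{eq:interval}
\Pinf(M_n^0\le x\le M_n^m)\le C\lambda^n(1+m)^{1/2}x^{-1/4}.
\end{align}
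Run the recursion backwards: $x_0=x$ and $x_{k+1}=(x_k-1)/\Lambda_{n-k}$. The event in \eqref{eq:interval} is $\{0\le x_n\le m\}$. The sequence $x_k$ is a Markov chain, and once negative it stays negative.

If $x_{k+1}\ge0$, then $1+x_k=2+\Lambda_{n-k}x_{k+1}$. The ratio $(1+x_k)/(1+x_{k+1})$ is then at most $2\vee\Lambda_{n-k}$, and it tends to $\Lambda_{n-k}$ as $x_k\to\infty$. Put $\psi(y)=(1+y)^{-1/2}$ for $y\ge0$, $\psi(y)=0$ for $y<0$, and $\rho=(1+\beta)/2$. Then $\E[\psi(x_{k+1})\mid x_k]\le2\psi(x_k)$ always. By dominated convergence, there is an integer $y_0$ such that the factor $2$ can be replaced by $\rho$ when $x_k>y_0$.

Let $N_n$ count the indices $k<n$ with $x_k\in[0,y_0]$. Then $\rho^{-n}(\rho/2)^{N_n}\psi(x_n)$ has mean at most one, so
\[
\Pinf(0\le x_n\le m,\ N_n\le\epsilon n)\le(1+m)^{1/2}\rho^n(2/\rho)^{\epsilon n}.
\]
This decays geometrically for small $\epsilon$. From any point of $[0,y_0]$, a run of $y_0+1$ likelihood ratios that are at least one makes the chain negative. Hence the number of visits to $[0,y_0]$ has a geometric tail, uniformly in $x$ and $n$. The probability in \eqref{eq:interval} is therefore at most $C\lambda^{2n}(1+m)^{1/2}$ for some $\lambda<1$. By Markov's inequality for $(M_n^m)^{1/2}$, it is also at most $C(1+m)^{1/2}x^{-1/2}$. The geometric mean of these two bounds is \eqref{eq:interval}.

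Now let $\xi\sim\pi$ be independent of the data. Both $M_n^m$ and $M_n^\xi\sim\pi$ lie in $[M_n^0,M_n^{m+\xi}]$. By \eqref{eq:interval} and $\E\sqrt\xi<\infty$, we get $\pi(\{x\})\le C\lambda^n$ for every $n$, so $\pi$ has no atoms. Finally,
\[
|f(M_n^m)-f(M_n^\xi)|\le|\mathrm df|\bigl([M_n^0,M_n^{m+\xi}]\bigr),
\]
and Fubini's theorem with \eqref{eq:interval} completes the proof.

\section{Proof of Lemma~\ref{lem:plateau}}\label{app:plateau}

Write $\pi f=\int f\dd\pi$, and let $T=T_A^m$ with $1\le m\le2A$. Since $\Ei\Lambda^{3/4}<1$, we have $\Ei R_n^{3/4}\le C$ for $n\ge\ell$. Therefore
\begin{align}\label{eq:hazard}
\Pinf(R_n\ge A)\le CA^{-3/4}\qquad(n\ge\ell).
\end{align}
For bounded weights, or for a start drawn from $\pi$, this bound holds for all $n$.

Let $f$ be a difference of two monotone functions on $[1,\infty)$, each bounded by $O(\log A)$. By \eqref{eq:hazard}, the events $\{T>\ell\}$ and $\{T>2\ell\}$ differ by a set of probability $\Ot(A^{-3/4})$. On $\{T>\ell\}$ we have $M_\ell<A+1$, and we apply Lemma~\ref{lem:forget} to the second block. This gives
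\begin{align}\label{eq:block}
\Ei[f(M_{2\ell}^m);T>2\ell]=\pi f\cdot\Pinf(T>2\ell)+\Ot(A^{-3/4})\|f\|_\infty+O(A^{-2}).
\end{align}

We use \eqref{eq:block} twice. For $1\le m<A+1$, let
\[
F_1(m)=\Ei[g_A(M_{2\ell}^m);T_A^m>2\ell],\qquad F_0(m)=\Pinf(T_A^m>2\ell),
\]
and let both functions vanish for $m\ge A+1$. They are nonincreasing, and $\pi F_0\to1$. Define
\[
\Db=\pi F_1/\pi F_0 .
\]
Taking $f=g_A$ in \eqref{eq:block} gives $\|F_1-d_\infty F_0\|_\infty=\Ot(A^{-3/4})$, and hence $\Db=d_\infty+\Ot(A^{-3/4})$. Now take $f=F_1-\Db F_0$. It satisfies $\pi f=0$ and $\|f\|_\infty=\Ot(A^{-3/4})$. The Markov property and \eqref{eq:block} give
\begin{align}\label{eq:four}
\Delta_{4\ell}(T_A^m)=\Ei[f(M_{2\ell}^m);T>2\ell]=\Ot(A^{-3/2}),\qquad 1\le m\le2A .
\end{align}

\emph{Parts (i) and (ii).} Conditioning at time $\nu-4\ell$ and using \eqref{eq:four} gives $\Delta_\nu=\Ot(A^{-3/2})q_{\nu-4\ell}$. This holds for $\nu\ge4\ell$ in (i) and for $\nu\ge N+4\ell$ in (ii). The events $\{R_n<A\}$ are decreasing in the likelihood ratios. So Harris's inequality gives $q_n\ge(1-CA^{-3/4})q_{n-1}$ whenever \eqref{eq:hazard} applies. This proves the positivity in (ii), and it shows that $q_{\nu-4\ell}\le2q_\nu$ in the stated ranges.

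For $\nu\le9\ell$ in (ii), note that $d_\nu(\w)-A_\nu$ is the contribution of the event $\{T\le\nu\}$ to $d_\nu(\w)$. This event has probability $\Ot(1/A)$ by \eqref{eq:basic}. Given $\mathcal F_\nu$, the mean time to the next crossing is at most $1+t(\log(A/w_\nu))=O(\log A)$. The stated estimate follows.

\emph{Part (iii).} Start the statistic from $M_0\sim\pi$. Then $\pi F_1=\E_{2\ell}[(T-2\ell)^+;M_0<A+1]$, and $\pi F_0$ has a similar form. Each $R_n$ is strictly increasing in the atomless variable $M_0$, so it is atomless. By dominated convergence, $\Db$ is continuous in $A$ while $\ell$ is held fixed.

At a point where $\ell$ jumps, the estimates above hold with either value of $\ell$. Both versions of $\Db$ are then within $\Ot(A^{-3/2})$ of $D_\nu(T_A)$ for large $\nu$, so the jump is $\Ot(A^{-3/2})$. The function $\Db+\frac32A^{-5/4}$ tends to infinity and has only these jumps. It therefore comes within $\frac12A^{-5/4}$ of every large $r$.

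\section{Proof of Lemma~\ref{lem:stationary}}\label{app:stationary}

\subsection{The value function}
Define $U$ with an arbitrary $c>0$ in place of $c_A$. Since $\Ei M_k^0=k$, we can choose $k$ and $b$ with $\Ei[M_k^0\wedge b]\ge c$. The bounded function $f(m)=c-m\wedge b$ then satisfies $\Ei[f(M_{n+k})\mid\mathcal F_n]\le0$. For any rule with finite ARL,
\[
\Ei\sum_{n<T}(c-M_n)\le\Ei\sum_{n<T}f(M_n)\le2k\|f\|_\infty+\Ei\sum_{n<T}f(M_{n+k})\le2k\|f\|_\infty .
\]
So $U^+$ is bounded. Backward induction over finite horizons and monotone convergence give the first equation in \eqref{eq:bellman}.

By \eqref{eq:basic}, $U$ is a supremum of functions that are affine in $(c,m)$, with slope $-\E_0[T]\le-1$ in $m$. Also $U(m)\ge c-m$. Hence $U$ is convex and continuous, and it has a unique zero, which is at least $c$ and is continuous in $c$. For $c=1$ this zero is $1$. We can therefore choose $c=c_A$ so that the zero is $A+1$.

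Summing the Bellman equation along a rule with finite ARL gives
\begin{align}\label{eq:regret}
\Ei\sum_{n<T}(c_A-M_n^m)=U(m)-\Ei\Bigl[\sum_{1\le n<T}U^-(M_n^m)+U^+(M_T^m)\Bigr].
\end{align}
The rule $T_A^m$ has finite ARL, because a run of $\lceil A\rceil+1$ likelihood ratios that are at least one forces an alarm. For this rule the last expectation vanishes, so it is optimal. Its slope $-g_A(m)$ is then a subgradient of $U$ at $m$, which proves the second equation in \eqref{eq:bellman}.

\subsection{Consequences}
At $m=0$ the Bellman equation reads $U(0)=c_A+U(1)$. Hence $c_A=\int_0^1g_A(m)\dd m$, and Lemmas~\ref{lem:renewal}(ii) and~\ref{lem:plateau} give $\kappa\to1/I$. The bounds $U(1)\le CA$ and $0\le\Psi(m)\le Cm$ follow from \eqref{eq:g}. By \eqref{eq:basic},
\[
U(m)=\kappa\,\Ei[T_A^m]-(m-1)g_A(m)-\sum_\nu\Delta_\nu(T_A^m),
\]
which is the identity in \eqref{eq:arl}. For $\nu<4\ell$, \eqref{eq:decay} and \eqref{eq:basic} give
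\[
|\Delta_\nu(T_A^m)|\le C\lambda^\nu\sqrt m+\Ot(A^{-3/4})+O(\log A)\,(m+\nu)/A .
\]
Together with Lemma~\ref{lem:plateau}(i) and $T_A^m\le T_A$, this shows that
\[
\sum_\nu|\Delta_\nu(T_A^m)|\le Cm+\Ot(A^{-3/2})\gamma_A .
\]
The identity with $m=1$ now gives $\gamma_A\le CA$, and the bound in \eqref{eq:arl} follows. Finally, $\gamma_A\ge A/C$ by \eqref{eq:basic}.

\section{Proof of Proposition~\ref{prop:dual}}\label{app:dual}

\emph{Part (i).} We have $\Ei[T_A^{\w}]\le N+\gamma_A=O(A)$. By Lemma~\ref{lem:plateau}(ii), the terms $|\Delta_\nu|$ with $\nu>5\ell$ sum to $o(1)$. For $\nu\le5\ell$, replacing $\Delta_\nu$ by $d_\nu(\w)-d_\infty$ causes a total error of $o(1)$. The claim follows from Lemma~\ref{lem:renewal}(i) and dominated convergence, using \eqref{eq:decay}.

\emph{Part (ii).} For $k<N$, put
\[
Y_k=\sum_{k\le n<N}(\kappa+\Db w_n-M_n)+U^+(M_N).
\]
For $n\ge N$ we have $\kappa+\Db w_n=c_A$. Summing the Bellman equation from time $N$, as in \eqref{eq:regret}, gives
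\[
\Lag_{\w}(T)=\Ei[Y_0]-\Ei[Y_T;T<N]-\Ei\Bigl[\sum_{N\le n<T}U^-(M_n)+U^+(M_T);T\ge N\Bigr].
\]
For large $A$ we have $-NM^*\le Y_k\le CA$. Since $U^+(m)\ge A+1-m$, we also have $Y_k\ge A/2$ on $\{M^*\le\sqrt A\}$. The variable $M^*$ is integrable and does not depend on $A$. Thus, uniformly in $T$,
\[
\Lag_{\w}(T)+\Reg(T)\le\Ei[Y_0]+N\,\Ei[M^*;M^*>\sqrt A]=\Ei[Y_0]+o(1).
\]
For $T=T_A^{\w}$, the term on $\{T\ge N\}$ vanishes and $\{T<N\}\subseteq\{M^*\ge A\}$. So $\Ei[Y_T;T<N]\le CA\,\Pinf(M^*\ge A)=o(1)$. Writing $G(\w)=\Lag_{\w}(T_A^{\w})$, we conclude that
\begin{align}\label{eq:nearopt}
\Lag_{\w}(T)+\Reg(T)\le G(\w)+o(1).
\end{align}

It remains to evaluate $G$. By (i), $G(\one)=\kappa\gamma_A-H(\one)/I+o(1)$. For fixed $\w',\w''\in\W_0$, \eqref{eq:nearopt} and (i) give
\[
G(\w'')\ge\Lag_{\w''}(T_A^{\w'})-o(1)=G(\w')-\langle a(\w'),\w''-\w'\rangle/I-o(1).
\]
Take a finite partition of the segment from $\one$ to $\w$, and apply this inequality in both directions to consecutive points. Up to $o(1)$, the quantity $I\{G(\one)-G(\w)\}$ then lies between two Riemann sums for the line integral of $a=\nabla H$. Letting $A\to\infty$ and then refining the partition gives
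\begin{align}\label{eq:G}
G(\w)=\kappa\gamma_A-H(\w)/I+o(1).
\end{align}

\emph{Part (iii).} By (i), $\kappa\,\Ei[T_A^{\w}]=G(\w)+\sum_nw_na_n(\w)/I+o(1)$. Insert \eqref{eq:G} and use $\kappa I\to1$.

\section{Proofs of Theorems~\ref{thm:value} and~\ref{thm:achieve}}\label{app:value}

In the first two steps, $r$ and $A$ are matched and $\w=\w^{[N]}$.

\subsection{Converse}
Let $\JP(T)\le r$. Every truncation $T'=T\wedge n$ satisfies $A_\nu\le rq_\nu$, and hence $\Delta_\nu\le2A^{-5/4}q_\nu$, for all $\nu$. By Proposition~\ref{prop:dual}(ii),
\[
(\kappa-CA^{-5/4})\,\Ei[T']\le\Lag_{\w}(T')\le\kappa\gamma_A-H(\w)/I+o(1).
\]
Since $\gamma_A=O(A)$, letting $n\to\infty$ gives $\Ei[T]\le\gamma_A-H(\w)+o(1)$, uniformly in $T$. As $H(\w^{[N]})\to H^\star$, we obtain $\GP(r)\le\gamma_A-H^\star+o(1)$.

\subsection{Achievability}
By Lemma~\ref{lem:renewal}(i) and \eqref{eq:decay}, as $A\to\infty$ with $N$ fixed,
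\[
\sum_{j\le5\ell}(j+N+1)\varepsilon_j\longrightarrow\eta_N:=\frac1I\sum_j(j+N+1)|a_j(\w)| .
\]
Since $a(\w^\star)=0$, \eqref{eq:lip} gives $\eta_N\le C\sum_{k\ge N}(k+1)|w_k^\star-1|$, which tends to zero. So $T_{A,N}$ is well defined when $N$ is large and $A$ is large given $N$. We may assume that $N\le\ell$.

Let $\w_{+j}$ be $\w$ with $B_1$ added to $w_j$. By monotonicity, $d_\nu(\w_{+j})\le d_\nu(\w)$ for all $\nu$. We also have
\[
d_j(\w_{+j})\le d_\infty-2\qquad\text{for all }j
\]
when $A$ is large. Indeed, for $j\ge N$ we have $d_j(\w_{+j})\le g_A(B_1)$, and $g_A(B_1)-d_\infty$ has a limit that is at most $(C_\infty-\log B_1)/I=-3$. For each of the finitely many $j<N$, the limit of $d_j(\w_{+j})-d_\infty$ is at most $-3$ as well.

The quantities $\Delta_\nu$ and $q_\nu$ are linear under mixing of rules. For $\nu\le5\ell$, Lemma~\ref{lem:plateau}(ii) gives
\[
\Delta_\nu(T_{A,N})\le|d_\nu(\w)-d_\infty|-2\varepsilon_\nu+\Ot(A^{-3/4})\le0 .
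\]
Now let $\nu>5\ell$. The unmodified component and the components with $j\le\nu-4\ell$ satisfy $\Delta_\nu=\Ot(A^{-3/2})q_\nu$. Other components exist only if $\nu<9\ell$, and then $q_\nu(T_{A,N})\ge1/2$. They have $j>\ell$, so by \eqref{eq:decay} their total probability is $\Ot(A^{-2/3})$. Each of them has $\Delta_\nu\le|d_\nu(\w)-d_\infty|+\Ot(A^{-3/4})=\Ot(A^{-3/4})$. Therefore, for large $A$,
\[
\JP(T_{A,N})\le\Db+\Ot(A^{-17/12})\le\Db+A^{-5/4}\le r .
\]

For the ARL, put $n=j\vee N$ and $T=T_A^{\w_{+j}}$. On $\{T>n\}$ we have $1\le M_n\le2A$. Lemma~\ref{lem:stationary} and \eqref{eq:basic} give
\[
\Ei[T]\ge\Ei[\gamma_A-CM_n;T>n]\ge\gamma_A-C(n+1),
\]
with $C$ independent of $j$ and $N$. Combining this with Proposition~\ref{prop:dual}(iii),
\[
\liminf_{A\to\infty}\{\Ei[T_{A,N}]-\gamma_A\}\ge-\sum_{n<N}(w_n^\star-1)-C\eta_N .
\]
The right side tends to $-H^\star$. With the converse, a diagonal choice of $N$ proves Theorem~\ref{thm:achieve} and
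\begin{align}\label{eq:matchedvalue}
\GP(r)=\gamma_A-H^\star+o(1)\qquad\text{for matched }r\text{ and }A .
\end{align}

\subsection{Changing the threshold}
Put $s_A=\JS(T_A)$. By Proposition~\ref{prop:dual}(i),
\begin{align}\label{eq:sA}
s_A=\Db+\frac{H(\one)+o(1)}{I\gamma_A}.
\end{align}
The optimality of $T_A$ in Lemma~\ref{lem:stationary} gives $(c_A-s_{A'})\gamma_{A'}\le(c_A-s_A)\gamma_A$ for every $A'$. Using this also with $A$ and $A'$ exchanged,
\begin{align}\label{eq:slope}
(c_A-s_A)\Bigl(1-\frac{\gamma_A}{\gamma_{A'}}\Bigr)\le s_{A'}-s_A\le(c_{A'}-s_{A'})\Bigl(\frac{\gamma_{A'}}{\gamma_A}-1\Bigr).
\end{align}
Both factors $c-s$ tend to $1/I$ as $A,A'\to\infty$.

Suppose now that $r-\Db\to0$, and let $A'$ be matched with $r$. Then $s_{A'}-s_A\to0$, so $\gamma_{A'}/\gamma_A\to1$ by \eqref{eq:slope}. It follows from \eqref{eq:sA} that $s_{A'}-s_A=r-\Db+o(1/\gamma_A)$. Using \eqref{eq:slope} again,
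\begin{align}\label{eq:shift}
\gamma_{A'}=\gamma_A+x+o(1+|x|).
\end{align}
Together with \eqref{eq:matchedvalue}, this proves \eqref{eq:local}.

\subsection{The stationary frontier and the values}
Let $r$ and $A$ be matched. If $\JS(T)\le r$, then $\sum_\nu\Delta_\nu(T)\le2A^{-5/4}\Ei[T]$. The converse argument with $\w=\one$ gives $\GS(r)\le\gamma_A-H(\one)+o(1)$.

For the reverse bound, fix $\epsilon>0$ and match $A'$ with $r-(H(\one)+\epsilon)/(I\gamma_A)$. By \eqref{eq:shift}, $\gamma_{A'}=\gamma_A-H(\one)-\epsilon+o(1)$, and by \eqref{eq:sA}, $s_{A'}\le r$ for large $r$. Thus $\GS(r)=\gamma_A-H(\one)+o(1)$, and $\GS(r)-\GP(r)\to K$.

Finally, let $r=\VP(\gamma)$, which tends to infinity with $\gamma$, and let $A$ be matched with $r$. For every $\epsilon>0$ we have $\GP(r-\epsilon)\le\gamma\le\GP(r+\epsilon)$. By \eqref{eq:local}, for each fixed $y\in\mathbb R$,
\begin{align}\label{eq:inverse}
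\gamma_A=\gamma+H^\star+o(1),\qquad \GP\Bigl(\VP(\gamma)+\frac y{I\gamma}\Bigr)=\gamma+y+o(1).
\end{align}
At the same argument, $\GS$ equals $\gamma+K+y+o(1)$. Taking $y$ on either side of $-K$ gives the expansion of $\VP(\gamma)-\VS(\gamma)$.

\section{Proof of Theorem~\ref{thm:rigid}}\label{app:rigid}

Write $A'$ for the threshold in the statement, and let $A$ be matched with $\VP(\gamma)$. By \eqref{eq:inverse} and \eqref{eq:slope}, $s_{A'}-s_A\to0$. Since $s_A=t(\log A)-C_\infty/I+o(1)$, \eqref{eq:t} implies that $A'/A\to1$.

Fix $\delta\in(0,1)$. Take $\w=\w^{[N]}$ with $N$ so large that $|\log(w_n^\star/w_n)|\le\delta/2$ for all $n$. Let $T^\pm$ be the rules with weights $\w$ and thresholds $Ae^{\pm\delta}$. For large $\gamma$, both $T_A^{\w}$ and $T_{A'}^{\w^\star}$ lie between $T^-$ and $T^+$.

\subsection{Nearby thresholds rarely disagree}
Put $z_\nu=\Pp_\nu(\nu<T^-<T^+)$. For $\nu\ge N$,
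\[
z_\nu\le\Ei\bigl[\min\{1,\ g_{Ae^\delta}(M_\nu)-g_{Ae^{-\delta}}(M_\nu)\};\,T^->\nu\bigr].
\]
The functions $g_A-t(\log A)$ are monotone and converge to a continuous limit, by Lemma~\ref{lem:renewal}(i). So the difference above tends to $2\delta/I$ uniformly on compact subsets of $[1,\infty)$. By Harris's inequality,
\[
\Pinf(M_\nu>m\mid T^->\nu)\le\Pinf(M_\nu>m)\le Cm^{-1/2}.
\]
Hence $z_\nu\le(2\delta/I+o(1))\,q_\nu(T^-)$ uniformly in $\nu\ge N$. Lemma~\ref{lem:renewal}(i) gives the same bound for each $\nu<N$. By a change of measure,
\[
Ae^{-\delta}\,\Pinf(T^-<T^+)\le\Ei[R_{T^-};T^-<T^+]=\sum_\nu w_\nu z_\nu\le(C\delta+o(1))A .
\]
The event $\{T^-\le\nu,\ T^-<T^+\}$ belongs to $\mathcal F_\nu$, so $\Pp_\nu(T^-<T^+)\le\Pinf(T^-<T^+)+z_\nu$. Thus, with $C$ independent of $N$,
\begin{align}\label{eq:nearby}
\sup_{0\le\nu\le\infty}\Pp_\nu(T^-\ne T^+)\le C\delta+o(1).
\end{align}

\subsection{Disagreement away from the threshold is costly}
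Let $T=T^\circ_\gamma$. Its ARL is finite by the converse in Appendix~\ref{app:value}, and $\Delta_\nu(T)\le o(1/\gamma)q_\nu(T)$ uniformly in $\nu$. By \eqref{eq:inverse},
\[
\Lag_{\w}(T)\ge\kappa\gamma-o(1)=\kappa\gamma_A-H^\star/I-o(1).
\]
Proposition~\ref{prop:dual}(ii) then gives $\Reg(T)\le\{H^\star-H(\w)\}/I+o(1)$.

Put $\sigma=T\wedge T_A^{\w}$. The second term of $\Reg(T)$ and \eqref{eq:basic} show that $\Pinf(\sigma<N)\to0$. The laws $\Pp_\nu$ have finitely many distinct restrictions to $\mathcal F_N$, all absolutely continuous with respect to $\Pinf$. Hence $\sup_\nu\Pp_\nu(\sigma<N)\to0$.

Consider the $\mathcal F_\sigma$-measurable event
\[
E=\{\sigma\ge N,\ T\ne T_A^{\w},\ |\log(R_\sigma/A)|\ge\delta\}.
\]
On $E$, the integrand in the first term of $\Reg(T)$ is at least $|U(M_\sigma)|$, whichever rule stops first. By \eqref{eq:bellman},
\[
|U(M_\sigma)|\ge|R_\sigma-A|\ge\tfrac12(1-e^{-\delta})M_\sigma\qquad\text{on }E .
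\]
The density of $\Pp_\nu$ with respect to $\Pinf$ on $\mathcal F_\sigma$ equals $1$ if $\sigma\le\nu$, and $L_{\nu,\sigma}\le M_\sigma/w_\nu$ otherwise. Since $M_\sigma\ge1$ on $E$ and $\inf_nw_n^\star>0$, we get $\sup_\nu\Pp_\nu(E)\le C_\delta\Reg(T)$, with $C_\delta$ independent of $N$.

If $|\log(R_\sigma/A)|<\delta$, then $T^-\le\sigma<T^+$. Therefore
\[
\{T\ne T_{A'}^{\w^\star}\}\subseteq\{\sigma<N\}\cup E\cup\{T^-\ne T^+\}.
\]
With \eqref{eq:nearby}, the supremum in the theorem has upper limit at most $C_\delta\{H^\star-H(\w^{[N]})\}/I+C\delta$. Let $N\to\infty$ and then $\delta\to0$.

\section{Proof of Theorem~\ref{thm:srp}}\label{app:srp}

Let $Q$ be the law of $M_0=1+R_0$, and let $\mu$ be its mean. The rule $T$ is geometric under $\Pinf$, and its conditional delay does not depend on $\nu$. Since $\gamma\le\gamma_A$, we have $A\to\infty$. Integrating Lemma~\ref{lem:plateau}(i) against $Q$ at $\nu=5\ell$ gives
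\begin{align}\label{eq:srpdelay}
\JP(T)=\Db+\Ot(A^{-3/2}).
\end{align}
Hence $\sum_\nu\Delta_\nu(T)=o(1)$. Integrate \eqref{eq:arl} against $Q$ and compare with the case $m=1$:
\begin{align}\label{eq:srploss}
\kappa(\gamma_A-\gamma)=\int\Psi\dd Q+O(1).
\end{align}

By quasi-stationarity, $\int U\dd Q=\gamma(c_A-\mu)$, and the left side lies in $[0,CA]$. Thus $\mu\le c_A=O(\log A)$, and \eqref{eq:srploss} gives $\gamma=\gamma_A-O(\log A)$. The same identity now yields
\[
\mu=c_A-O(1)\sim\frac{\log\gamma}I .
\]

By Lemma~\ref{lem:renewal}(iii), \eqref{eq:t} and dominated convergence,
\[
\frac{\Psi(m)}m=\int_{1/m}^1\{g_A(sm)-g_A(m)\}\dd s\longrightarrow-\frac1I\int_0^1\log s\dd s=\frac1I
\]
when $m\to\infty$ and $A/m\to\infty$. The remaining values of $m$ contribute little to $\mu$. Indeed, fix $\epsilon>0$. The range $m\le1/\epsilon$ contributes $O(1)$. For the range $m\ge\epsilon A$, choose $k$ with $p:=\Pinf(L_{0,k}\ge1/\epsilon)>0$. Then
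\[
p\,Q([\epsilon A,A+1))\le\Pinf(T\le k)\le k/\gamma ,
\]
so this range also contributes $O(1)$. As $0\le\Psi(m)\le Cm$, it follows that $\int\Psi\dd Q\sim\mu/I$. By \eqref{eq:srploss}, $\gamma_A-\gamma\sim\log\gamma/I$.

Finally, apply \eqref{eq:local} with $x=-(1\pm\epsilon)\log\gamma/I$. The two resulting values of $\GP$ lie on opposite sides of $\gamma$ for large $\gamma$. Hence $\VP(\gamma)=\Db-(1+o(1))\log\gamma/(I^2\gamma)$, and \eqref{eq:srpdelay} completes the proof.

\section{Proof of Theorem~\ref{thm:gsr}}\label{app:gsr}

\subsection{Every head start misses the plateau}
We claim that there are $n_0$ and $\epsilon>0$ such that, for all large $A$,
\begin{align}\label{eq:miss}
\max_{n\le n_0}I|\Delta_n(T_A^m)|\ge\epsilon\qquad\text{for all }m\in[1,A+1).
\end{align}
Write $a_n(m)=a_n((m,1,1,\dots))$, and choose $m_0$ with $a_0(m_0)<-1$. Since $\Delta_0(T_A^m)=g_A(m)-\Db$ is nonincreasing in $m$, we have $I\Delta_0(T_A^m)\le-1$ for all $m\ge m_0$ when $A$ is large.

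On $[1,m_0]$, Lemmas~\ref{lem:renewal}(i) and~\ref{lem:plateau}(ii) give $I\Delta_n(T_A^m)\to a_n(m)$. The convergence is uniform, because $d_n$ is monotone in $m$ and $a_n$ is continuous. By Proposition~\ref{prop:head}, each $m$ has some $n$ with $a_n(m)\ne0$. Compactness proves \eqref{eq:miss}.

\subsection{A uniform loss in the Lagrangian}
Let $\mathbf e_n$ be the $n$th unit sequence. Since $a(\w^\star)=0$, \eqref{eq:lip} gives $H(\w^\star\pm s\mathbf e_n)\ge H^\star-Cs^2$ for small $s>0$. Fix $s\le1/\epsilon$ small and then $N$ large, so that $\w=\w^{[N]}$ satisfies $\w\pm s\mathbf e_n\in\W_0$ and
\[
H(\w\pm s\mathbf e_n)\ge H^\star-s\epsilon/2\qquad(n\le n_0).
\]
Given $m$, choose $n$ from \eqref{eq:miss}, and choose the sign so that $\pm I\Delta_n(T_A^m)\le-\epsilon$. Put $c_0=s\epsilon/2\le1/2$. Proposition~\ref{prop:dual}(ii), applied to these finitely many weight sequences, gives
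\begin{align}\label{eq:loss}
\Lag_{\w}(T_A^m)=\Lag_{\w\pm s\mathbf e_n}(T_A^m)\pm s\Delta_n(T_A^m)\le\kappa\gamma_A-\frac{H^\star+c_0}I+o(1),
\end{align}
uniformly in $m$. Integrating over the initial law extends \eqref{eq:loss} to every $T\in\mathcal G$ with threshold $A$.

\subsection{Completion of the proof}
Let $T\in\mathcal G$ have threshold $A$, finite risk $r=\JP(T)$, and $\Ei[T]\ge\gamma$. Then $\gamma\le\Ei[T]\le\gamma_A$, so $A\to\infty$ with $\gamma$. Lemma~\ref{lem:plateau}(i) at $\nu=5\ell$ gives $x:=I\gamma_A(r-\Db)\ge-o(1)$.

If $x\ge H^\star+2$, then \eqref{eq:local} and the monotonicity of $\GP$ give $\GP(r)\ge\gamma_A+1\ge\gamma+1$ for large $\gamma$. Otherwise $x$ is bounded. Since $\sum_\nu w_\nu q_\nu(T)\le\gamma_A+O(1)$, we then have $\Lag_{\w}(T)\ge\kappa\,\Ei[T]-x/I-o(1)$. By \eqref{eq:loss} and \eqref{eq:local},
\[
\gamma\le\Ei[T]\le\gamma_A-H^\star-c_0+x+o(1)=\GP(r)-c_0+o(1).
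\]
In both cases $\GP(r)\ge\gamma+c_0-o(1)$, uniformly in $T$. Comparing with \eqref{eq:inverse} at $y=c_0/2$ shows that $r>\VP(\gamma)+c_0/(2I\gamma)$ for all large $\gamma$. This proves the theorem with $c=c_0/(2I)$.

\end{document}
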